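\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\qM}{$q$-matroid}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\subspace}[1]{\langle #1\rangle}

\begin{document}
\title{Cyclic Flats and Direct Sums of $q$-Matroids\\ Using a Partial Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
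\maketitle

\begin{abstract}
\noindent Gluesing-Luerssen and Jany proved that a subspace is a cyclic flat of a direct sum
$\cM_1\oplus\cM_2$ of \qM{}s if and only if it has the form $Z_1\oplus Z_2$ with $Z_i$ a cyclic flat of~$\cM_i$.
We give a short proof from the rank axioms.
Its only tool is a partial order on the subspaces whose minimal elements are the cyclic flats.
In a direct sum every subspace lies above one of the form $V_1\oplus V_2$, and on those spaces the order is
the product order.
We also obtain short proofs of their irreducibility criterion and of their unique decomposition theorem.
\end{abstract}

\section{Introduction}\label{S-Intro}

Replacing the subsets of a finite set by the subspaces of a finite vector space turns the rank axioms of a matroid into
those of a \qM{}.
These objects go back to Crapo~\cite{Cra64} and were rediscovered by Jurrius and Pellikaan~\cite{JuPe18} in connection with
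rank-metric codes.
Their direct sum, due to Ceria and Jurrius~\cite{CeJu24}, is more delicate than that of matroids.
Most subspaces of $E_1\oplus E_2$ are not of the form $V_1\oplus V_2$, and the rank of a subspace has to be defined by a
minimization.

Gluesing-Luerssen and Jany~\cite{GLJ24} discovered that this difficulty disappears for the cyclic flats, which were
introduced for \qM{}s by Alfarano and Byrne~\cite{AlBy24}.
Writing $\cZ(\cM)$ for the set of cyclic flats of~$\cM$, their main theorem \cite[Thm.~6.2]{GLJ24} reads
\begin{equation}\label{e-Main}
   \cZ(\cM_1\oplus\cM_2)=\{Z_1\oplus Z_2\mid Z_1\in\cZ(\cM_1),\ Z_2\in\cZ(\cM_2)\}.
\end{equation}
From it they derived a criterion for irreducibility and the uniqueness of the decomposition into irreducible \qM{}s.
The identity has since been used in the study of representability~\cite{AJNZ24}, of polynomial invariants~\cite{GLJ25},
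and of transversal \qM{}s~\cite{Ful26}.
The only proof we know of is the original one.
It develops a cyclic-core operator by means of duality and circuits, passes through a sequence of formulas for the
rank function, and then verifies flatness, cyclicity, and the reverse inclusion one at a time.

In this paper we prove \eqref{e-Main} without that theory.
Any two subspaces $V,X$ of a \qM{} satisfy $\rho(V)\leq\rho(X)+\dim\big((V+X)/X\big)$, and we write $X\preceq V$ if equality holds.
In Section~\ref{S-Poset} we check that~$\preceq$ is a partial order and that its minimal elements are the cyclic flats.
In Section~\ref{S-DirSum} we read off from the definition of the direct sum that every subspace lies above a
space $V_1\oplus V_2$, and that the rank is additive on such spaces.
Identity \eqref{e-Main} then says that the minimal elements of a product of two posets are the pairs of minimal elements;
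see Section~\ref{S-Main}.
Closure operators, cyclic cores, circuits, independent spaces and duality play no role.
Remark~\ref{R-Compare} compares the two proofs and lists what they share.

In Section~\ref{S-Decomp} we reprove the two structure theorems of~\cite{GLJ24}, again from the axioms.
The theorems are thus those of Gluesing-Luerssen and Jany, and our contribution is the method.
Numbered references to~\cite{GLJ24} follow the arXiv version dated February 21, 2023.

\medskip
\textbf{Notation:}
All vector spaces are finite-dimensional over a fixed finite field~$\F$.
The set of subspaces of~$E$ is $\cL(E)$, inclusion of subspaces is written~$\leq$, and $\subspace{x}$ is the span of a vector~$x$.
By $\Hyp(V)$ we mean the set of subspaces of codimension~$1$ in~$V$.

\section{Basic Notions}\label{S-Basics}
We recall the definitions and record the two inequalities on which the proof rests.

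\begin{defi}\label{D-qMatroid}
A \emph{\qM} $\cM=(E,\rho)$ consists of a vector space~$E$, the \emph{ground space}, and an integer-valued
\emph{rank function}~$\rho$ on $\cL(E)$ such that for all $V,W\in\cL(E)$
\begin{enumerate}
\item[(R1)] $0\leq\rho(V)\leq\dim V$,
\item[(R2)] $\rho(V)\leq\rho(W)$ whenever $V\leq W$,
\item[(R3)] $\rho(V+W)+\rho(V\cap W)\leq\rho(V)+\rho(W)$.
\end{enumerate}
A subspace~$V$ is a \emph{flat} if $\rho(V+\subspace{x})>\rho(V)$ for all $x\in E\setminus V$, and it is \emph{cyclic} if
$\rho(H)=\rho(V)$ for all $H\in\Hyp(V)$.
The set of cyclic flats is denoted by $\cZ(\cM)$.
\end{defi}

Restricting~$\rho$ to the subspaces of $X\leq E$ gives a \qM{} $\cM|_X$ on~$X$.
Two \qM{}s are \emph{equivalent}, in symbols $\cM\approx\cN$, if some linear isomorphism between their ground spaces
preserves the rank of every subspace.

\begin{rem}\label{R-Open}
Our definition of a cyclic space is \cite[Def.~3.3 and~3.9]{GLJ24} written out.
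It is well known to be equivalent to being a sum of circuits, where a circuit is an inclusion-minimal space~$C$ with $\rho(C)<\dim C$.
We will not use this, but here is the reason.
Let $H\in\Hyp(V)$.
If some circuit $C\leq V$ is not contained in~$H$, then (R3) gives $\rho(V)-\rho(H)\leq\rho(C)-\rho(C\cap H)=0$.
Conversely, let $\rho(H)=\rho(V)$.
Choose $x\in V\setminus H$ and a basis of~$H$ in the sense of~\cite{JuPe18}, that is, $B\leq H$ with $\dim B=\rho(B)=\rho(H)$.
Then $B+\subspace{x}$ contains a circuit, which is not contained in~$B$ and hence not in~$H$.
So~$V$ is cyclic if and only if no $H\in\Hyp(V)$ contains all the circuits in~$V$.
\end{rem}

For $V,X\in\cL(E)$ put
\[
   \delta(V,X)=\dim V-\dim(V\cap X)=\dim\big((V+X)/X\big).
\]
This is the least dimension of a subspace~$U$ with $V\leq X+U$.
In particular, $\delta(V,X)=0$ if and only if $V\leq X$.

\begin{lemma}\label{L-Ineq}
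Let $(E,\rho)$ be a \qM{}. For all $V,X,Y\in\cL(E)$
\begin{align}
   \rho(V)&\leq\rho(X)+\delta(V,X),\label{e-Bound}\\
   \delta(V,Y)&\leq\delta(V,X)+\delta(X,Y).\label{e-Triangle}
\end{align}
\end{lemma}

\begin{proof}
Choose $U,U'$ of least dimension with $V\leq X+U$ and $X\leq Y+U'$.
Then $\rho(V)\leq\rho(X+U)\leq\rho(X)+\dim U$ by (R1)--(R3), and $V\leq Y+(U+U')$.
\end{proof}

\section{The Poset of Subspaces}\label{S-Poset}
Let $\cM=(E,\rho)$ be a \qM{}.
We order the subspaces by the cases of equality in \eqref{e-Bound}, and show that the cyclic flats are the spaces
whose rank is not forced in this way by any other space.

\begin{defi}\label{D-Order}
For $V,X\in\cL(E)$ we write $X\preceq V$ if
\[
   \rho(V)=\rho(X)+\delta(V,X).
\]
\end{defi}

Because of \eqref{e-Bound}, it is enough to verify ``$\geq$''.
From now on the words \emph{above} and \emph{minimal} refer to~$\preceq$.

\begin{prop}\label{P-Poset}
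The relation~$\preceq$ is a partial order on $\cL(E)$, and its set of minimal elements is $\cZ(\cM)$.
\end{prop}

\begin{proof}
Reflexivity is clear.
If $Y\preceq X\preceq V$, then
\[
   \rho(V)=\rho(Y)+\delta(X,Y)+\delta(V,X)\geq\rho(Y)+\delta(V,Y)
\]
by \eqref{e-Triangle}, so $Y\preceq V$.
For $Y=V$ the equality in this line forces $\delta(X,V)=\delta(V,X)=0$, that is, $X=V$.
Hence~$\preceq$ is a partial order.

If $x\notin V$ and $\rho(V+\subspace{x})=\rho(V)$, then $V+\subspace{x}\prec V$.
If $H\in\Hyp(V)$ and $\rho(H)<\rho(V)$, then $H\prec V$.
So every minimal element is a cyclic flat.

Conversely, let~$V$ be a cyclic flat and $X\preceq V$.
If $V\not\leq X$, then some $H\in\Hyp(V)$ contains $V\cap X$, and
$\rho(H)\leq\rho(X)+\delta(H,X)=\rho(X)+\delta(V,X)-1=\rho(V)-1$, although~$V$ is cyclic.
Thus $V\leq X$, and $X\preceq V$ now means $\rho(X)=\rho(V)$.
Since~$V$ is a flat, $X=V$.
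\end{proof}

In a finite poset every element lies above a minimal one.
Together with \eqref{e-Bound} this recovers the following known formula, which we need only for the consequences of the main theorem.
See~\cite{AlBy24} and \cite[Cor.~4.6]{GLJ24}, and \cite{BoDM08,ByFu23} for the corresponding theory of matroids and of
polymatroids on lattices.

\begin{cor}\label{C-Rank}
Every $V\in\cL(E)$ satisfies $\rho(V)=\min_{Z\in\cZ(\cM)}\big(\rho(Z)+\delta(V,Z)\big)$.
In particular, $\cM$ is determined by its cyclic flats and their ranks.
\end{cor}

The order~$\preceq$ is quite different from inclusion.

\begin{exa}\label{E-Uniform}
Let $0<k<\dim E$ and $\rho(V)=\min\{k,\dim V\}$.
Then $0\preceq V$ if and only if $\dim V\leq k$, while $E\preceq V$ if and only if $\dim V\geq k$.
So~$0$ and~$E$ are incomparable and every space lies above one of them.
They are therefore the only cyclic flats.
\end{exa}

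\begin{rem}\label{R-Brondsted}
Orders of this type are familiar in analysis.
With $h=2\rho-\dim$ and the subspace distance $d(V,X)=\delta(V,X)+\delta(X,V)$, the relation $X\preceq V$ becomes
$d(V,X)\leq h(V)-h(X)$.
This is the order that Br{\o}ndsted~\cite{Bro74}, following Bishop and Phelps, attaches to a function on a metric space.
\end{rem}

\section{The Direct Sum}\label{S-DirSum}
In this section and the next, $\cM_i=(E_i,\rho_i)$, $i=1,2$, are \qM{}s, $E=E_1\oplus E_2$, and $\pi_i:E\longrightarrow E_i$
are the projections.
We begin with the construction of Ceria and Jurrius, in the form given in \cite[Thm.~5.2]{GLJ24}.
The standard verification of the axioms is included for completeness.

\begin{theo}[\cite{CeJu24}]\label{T-DirSum}
For $V\in\cL(E)$ let
\begin{equation}\label{e-DirSum}
   \rho(V)=\min_{Y\leq V}\big(\rho_1(\pi_1(Y))+\rho_2(\pi_2(Y))+\dim V-\dim Y\big).
\end{equation}
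Then $(E,\rho)$ is a \qM{}. It is the \emph{direct sum} $\cM_1\oplus\cM_2$.
\end{theo}

\begin{proof}
The map $Y\mapsto\rho_1(\pi_1(Y))+\rho_2(\pi_2(Y))$ satisfies (R2) and (R3), because $\pi_i(Y+Y')=\pi_i(Y)+\pi_i(Y')$ and
$\pi_i(Y\cap Y')\leq\pi_i(Y)\cap\pi_i(Y')$.
Let~$Y$ and~$Y'$ attain the minimum for~$V$ and~$W$, respectively.
Then (R1) follows by testing $0\leq V$, (R2) by testing $Y'\cap V\leq V$, and (R3) by testing $Y+Y'\leq V+W$ and
$Y\cap Y'\leq V\cap W$.
\end{proof}

\begin{nota}\label{N-Split}
For $\cY_i\subseteq\cL(E_i)$ let $\cY_1\oplus\cY_2$ be the set of all $Y_1\oplus Y_2$ with $Y_i\in\cY_i$.
The spaces in $\cT=\cL(E_1)\oplus\cL(E_2)$ are called \emph{split}.
\end{nota}

Split spaces are intersected componentwise, and therefore
\begin{equation}\label{e-DeltaAdd}
   \delta(V_1\oplus V_2,\,X_1\oplus X_2)=\delta(V_1,X_1)+\delta(V_2,X_2).
\end{equation}
A single estimate gives everything we need to know about \eqref{e-DirSum}.

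\begin{prop}\label{P-Split}
The direct sum $\cM_1\oplus\cM_2=(E,\rho)$ has the following properties.
\begin{enumerate}
\item[(a)] Every subspace of~$E$ lies above a split space.
\item[(b)] $\rho(V_1\oplus V_2)=\rho_1(V_1)+\rho_2(V_2)$ for all $V_i\in\cL(E_i)$.
\end{enumerate}
\end{prop}

\begin{proof}
Testing $Y=V_1\oplus V_2$ in \eqref{e-DirSum} gives ``$\leq$'' in~(b).
Now let $V\in\cL(E)$, let~$Y$ attain the minimum in \eqref{e-DirSum}, and put $X_i=\pi_i(Y)$ and $X=X_1\oplus X_2$.
Since $Y\leq V\cap X$, we have
\[
   \rho(V)\;\geq\;\rho_1(X_1)+\rho_2(X_2)+\delta(V,X)\;\geq\;\rho(X)+\delta(V,X).
\]
Hence $X\preceq V$, which proves~(a).
If $V=V_1\oplus V_2$, then the middle term is at least $\rho_1(V_1)+\rho_2(V_2)$ by \eqref{e-DeltaAdd} and \eqref{e-Bound}.
This is ``$\geq$'' in~(b).
\end{proof}

\section{The Cyclic Flats of a Direct Sum}\label{S-Main}
We can now prove the theorem of Gluesing-Luerssen and Jany.

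\begin{theo}[\mbox{\cite[Thm.~6.2]{GLJ24}}]\label{T-Main}
Any two \qM{}s $\cM_1,\cM_2$ satisfy
\[
   \cZ(\cM_1\oplus\cM_2)=\cZ(\cM_1)\oplus\cZ(\cM_2).
\]
\end{theo}

\begin{proof}
By Proposition~\ref{P-Split}(b) and \eqref{e-DeltaAdd}, inequality \eqref{e-Bound} for two split spaces is the sum of the
inequalities \eqref{e-Bound} for their components. Hence
\[
   X_1\oplus X_2\preceq V_1\oplus V_2\ \Longleftrightarrow\
   X_1\preceq V_1\text{ in }\cM_1\ \text{ and }\ X_2\preceq V_2\text{ in }\cM_2.
\]
By Proposition~\ref{P-Poset}, the minimal elements of the subposet~$\cT$ are thus the spaces in $\cZ(\cM_1)\oplus\cZ(\cM_2)$.
Every element of $\cL(E)$ lies above an element of~$\cT$ by Proposition~\ref{P-Split}(a), so $\cT$ and $\cL(E)$ have the same
minimal elements.
Those of $\cL(E)$ form $\cZ(\cM_1\oplus\cM_2)$, again by Proposition~\ref{P-Poset}.
\end{proof}

\begin{rem}\label{R-Compare}
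The proof in~\cite{GLJ24} first shows that the minimum defining~$\rho$ may be taken over split spaces, then over sums of flats,
and then over sums of cyclic flats (Prop.~5.4, Thm.~5.8 and Cor.~5.9 there).
The last step requires the theory of the cyclic core (Section~3 and Lem.~4.1 there), and the inclusion ``$\supseteq$''
requires in addition a strict rank inequality between flats and cyclic spaces (Lem.~6.1 there).

Three ingredients are common to both proofs.
The passage from~$Y$ to $\pi_1(Y)\oplus\pi_2(Y)$ occurs in \cite[Prop.~5.4]{GLJ24}.
Proposition~\ref{P-Split}(b) is due to Ceria and Jurrius; see \cite[Thm.~5.6]{GLJ24}.
Finally, the last paragraph of our proof of Proposition~\ref{P-Poset} is close to the argument for ``$\subseteq$'' in
\cite[Thm.~6.2]{GLJ24}.
What we add is that equality in \eqref{e-Bound} is a partial order whose minimal elements are exactly the cyclic flats.
With this in hand the first reduction suffices, and both inclusions come at once.
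\end{rem}

The rank formula and the associative law of~\cite{GLJ24} are now consequences of the theorem.

\begin{cor}[\mbox{\cite[Thm.~5.8 and Cor.~6.3]{GLJ24}}]\label{C-Assoc}
The rank function of $\cM_1\oplus\cM_2$ is
\[
   \rho(V)=\min_{Z_i\in\cZ(\cM_i)}\big(\rho_1(Z_1)+\rho_2(Z_2)+\delta(V,Z_1\oplus Z_2)\big).
\]
Moreover, the direct sum is associative.
\end{cor}

\begin{proof}
For the formula combine Theorem~\ref{T-Main}, Proposition~\ref{P-Split}(b) and Corollary~\ref{C-Rank}.
Both bracketings of $\cM_1\oplus\cM_2\oplus\cM_3$ have the cyclic flats $Z_1\oplus Z_2\oplus Z_3$, $Z_i\in\cZ(\cM_i)$, with ranks
$\sum_i\rho_i(Z_i)$. They agree by Corollary~\ref{C-Rank}.
\end{proof}

\section{Decomposition into Irreducible $q$-Matroids}\label{S-Decomp}
We turn to the two structure theorems of \cite[Sec.~7]{GLJ24}.
As in that paper, the idea is to treat loops and their duals separately and to observe that the remaining summands live on cyclic flats.
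The details shorten because of Proposition~\ref{P-Criterion}, which applies to any pair of complementary subspaces.
Throughout, $\cM=(E,\rho)$ is a \qM{}.

\begin{defi}
We call~$\cM$ \emph{irreducible} if it is not the direct sum of two \qM{}s with nonzero ground spaces, and \emph{full} if
$0$ and~$E$ are cyclic flats.
\end{defi}

Formula \eqref{e-DirSum} is symmetric in the two summands and compatible with linear isomorphisms.
By induction, Theorem~\ref{T-Main} and Proposition~\ref{P-Split}(b) extend to any number of summands.
In particular, if $\cM=\bigoplus_i\cM_i$ with ground spaces~$E_i$, then $\cM_i=\cM|_{E_i}$.
More generally,
\begin{equation}\label{e-Restr}
   \cM|_{\bigoplus_i V_i}=\bigoplus_i\cM|_{V_i}\quad\text{for all }V_i\leq E_i,
\end{equation}
because \eqref{e-DirSum} involves only the subspaces of~$V$ and their projections.

\begin{prop}\label{P-Criterion}
Let $E=E_1\oplus E_2$. Then $\cM=\cM|_{E_1}\oplus\cM|_{E_2}$ if and only if $\rho(E)=\rho(E_1)+\rho(E_2)$ and
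all cyclic flats of~$\cM$ are split.
\end{prop}

\begin{proof}
``$\Rightarrow$'' follows from Proposition~\ref{P-Split}(b) and Theorem~\ref{T-Main}.

``$\Leftarrow$'' For $V_i\leq E_i$, axiom (R3) gives
\begin{align*}
   \rho(E)+\rho(V_1)&\leq\rho(E_1)+\rho(V_1\oplus E_2),\\
   \rho(V_1\oplus E_2)+\rho(V_2)&\leq\rho(E_2)+\rho(V_1\oplus V_2).
\end{align*}
Adding these yields $\rho(V_1)+\rho(V_2)\leq\rho(V_1\oplus V_2)$, and (R3) gives equality.
So~$\cM$ and $\cM|_{E_1}\oplus\cM|_{E_2}$ have the same rank on split spaces.
In each of the two \qM{}s every subspace lies above a cyclic flat, which is split.
By \eqref{e-Bound}, both rank functions therefore equal $V\mapsto\min_{X\in\cT}\big(\rho(X)+\delta(V,X)\big)$.
\end{proof}

\begin{lemma}\label{L-Full}\
\begin{enumerate}
\item[(a)] If~$\cM$ is irreducible and $\dim E\geq2$, then~$\cM$ is full.
\item[(b)] A direct sum is full if and only if all summands are full.
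In that case the ground space of each summand is a cyclic flat of the sum.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If~$\cM$ is not full, then~$0$ is not a flat or~$E$ is not cyclic.
In both cases we find nonzero spaces $E_1,E_2$ to which Proposition~\ref{P-Criterion} applies.

In the first case there is a 1-dimensional space~$E_1$ of rank~$0$; let~$E_2$ be any complement.
By (R2) and (R3), adding~$E_1$ to a subspace does not change its rank.
Hence $\rho(E)=\rho(E_1)+\rho(E_2)$, and every flat contains~$E_1$ and is thus split.

In the second case there is $E_1\in\Hyp(E)$ with $\rho(E_1)<\rho(E)$; again let~$E_2$ be any complement.
Then $\rho(E)\leq\rho(E_1)+\rho(E_2)\leq\rho(E_1)+1\leq\rho(E)$.
If $Z\not\leq E_1$, then $Z\cap E_1\in\Hyp(Z)$ and $\rho(Z)-\rho(Z\cap E_1)\geq\rho(E)-\rho(E_1)>0$ by (R3).
So every cyclic space is contained in~$E_1$ and is thus split.

(b) is immediate from Theorem~\ref{T-Main}.
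\end{proof}

We arrive at the criterion for irreducibility.

\begin{theo}[\mbox{\cite[Thm.~7.13]{GLJ24}}]\label{T-Irred}
Let $\dim E\geq2$. Then~$\cM$ is irreducible if and only if it is full and has no pair of nonzero cyclic flats $Z_1,Z_2$ with
\begin{equation}\label{e-Pair}
   E=Z_1\oplus Z_2,\qquad \rho(E)=\rho(Z_1)+\rho(Z_2),\qquad \cZ(\cM)=\cZ_1\oplus\cZ_2,
\end{equation}
where $\cZ_i$ is the set of cyclic flats of~$\cM$ contained in~$Z_i$.
\end{theo}

\begin{proof}
If~$\cM$ is irreducible, then it is full by Lemma~\ref{L-Full}(a), and Proposition~\ref{P-Criterion} rules out \eqref{e-Pair}.
Conversely, let $\cM=\cM_1\oplus\cM_2$ be full, where the ground spaces $Z_1,Z_2$ of the summands are nonzero.
By Lemma~\ref{L-Full}(b) they are cyclic flats of~$\cM$, and $0\in\cZ(\cM_i)$.
Theorem~\ref{T-Main} now shows $\cZ_i=\cZ(\cM_i)$ and, together with Proposition~\ref{P-Split}(b), gives \eqref{e-Pair}.
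\end{proof}

It remains to prove the uniqueness of the decomposition.

\begin{theo}[\mbox{\cite[Thm.~7.15]{GLJ24}}]\label{T-Unique}
Every \qM{}~$\cM$ is a direct sum of irreducible \qM{}s with nonzero ground spaces.
The summands are unique up to order and equivalence, and even up to order alone if~$\cM$ is full.
\end{theo}

\begin{proof}
Existence follows by induction on $\dim E$.
Let $\cM=\bigoplus_i\cM_i=\bigoplus_j\cM'_j$ be two such decompositions, with ground spaces~$E_i$ and~$E'_j$.

1) Suppose~$\cM$ is full.
Each~$E'_j$ is a cyclic flat by Lemma~\ref{L-Full}(b), so $E'_j=\bigoplus_i(E'_j\cap E_i)$ by Theorem~\ref{T-Main}.
Since $\cM'_j$ is irreducible, \eqref{e-Restr} shows that $E'_j\leq E_i$ for some~$i$.
By symmetry $E_i\leq E'_k$ for some~$k$, which forces $k=j$ and $E'_j=E_i$.
Likewise each~$E_i$ is among the~$E'_j$, and the two decompositions coincide.

2) In general, by Lemma~\ref{L-Full}(a) every summand is of exactly one of three kinds:
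\begin{itemize}
\item 1-dimensional of rank~$0$, with the ground space as its only cyclic flat;
\item 1-dimensional of rank~$1$, with~$0$ as its only cyclic flat;
\item full.
\end{itemize}
Let $A,B,N$ be the sums of the~$E_i$ of the first, second and third kind, and define $A',B',N'$ in the same way from the~$E'_j$.
By Theorem~\ref{T-Main}, $A$ is the least and $A\oplus N$ the greatest cyclic flat of~$\cM$ under inclusion.
Hence $A=A'$, $A\oplus N=A\oplus N'$ and $\dim B=\dim B'$.
So each of the first two kinds occurs equally often in both decompositions.

Let $\alpha:N\longrightarrow N'$ be the isomorphism given by projection along~$A$.
For $V\leq N$ we have $V+A=\alpha(V)+A$, and $\rho(A)=0$ yields $\rho(V)=\rho(V+A)=\rho(\alpha(V))$.
Thus~$\alpha$ is an equivalence from $\cM|_N$ to $\cM|_{N'}$.
By \eqref{e-Restr} these are the direct sums of the full~$\cM_i$ and of the full~$\cM'_j$, respectively, and they are full by
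Lemma~\ref{L-Full}(b).
Transporting the first decomposition along~$\alpha$ and applying~1) to $\cM|_{N'}$ matches the full summands up to equivalence.
\end{proof}

\end{document}
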